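\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{claim}{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bdry}{\partial}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\begin{document}
\title{Universally tight contact structures at large scale}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the closed irreducible 3-manifolds which carry infinitely many pairwise
incommensurable universally tight contact structures: they are the toroidal manifolds whose
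fundamental group is not virtually nilpotent. On these manifolds the structures can be chosen so
that no contactomorphism between two of their universal covers is a quasi-isometry. The main step
is to show that Giroux torsion, measured in the cover associated to a torus, is a quasi-isometry
invariant up to one full turn.
\end{abstract}
\maketitle

Colin \cite{Co3} and Honda, Kazez and Mati\'c \cite{HKM} proved that a closed, oriented,
irreducible, toroidal 3-manifold carries infinitely many isomorphism classes of universally tight
contact structures. This followed work of Kanda \cite{Ka}, Giroux \cite{Gi1} and Colin \cite{Co2}
on special classes of manifolds. Later, Colin and Honda \cite{CH} constructed hypertight structures
on all these manifolds, Bourgeois and Colin \cite{BC} distinguished infinitely many of them by
contact homology, and Colin, Giroux and Honda \cite{CGH} proved that an atoroidal manifold carries
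only finitely many tight structures up to isotopy.

By a theorem of Eliashberg \cite{El2}, all the structures in these infinite families have the same
universal cover, the standard contact $\R^3$. In this paper we show that the large-scale geometry
of that cover is nevertheless enough to tell them apart. Two closed contact manifolds are
{\it commensurable} if they have isomorphic finite covers. We call them {\it coarsely isomorphic}
if some contactomorphism between their universal covers is a quasi-isometry of the lifted
Riemannian metrics. Such a map is not required to be equivariant or to have bounded derivative.
Isomorphic structures are commensurable, and commensurable structures are coarsely isomorphic.

\begin{thm}\label{main}
For a closed, connected, oriented, irreducible 3-manifold $M$, the following are equivalent.
\be
\item $M$ contains an incompressible torus and $\pi_1(M)$ is not virtually nilpotent.
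\item $M$ carries infinitely many universally tight contact structures, no two of which are
coarsely isomorphic.
\item $M$ carries infinitely many universally tight contact structures, no two of which are
commensurable.
\ee
When these conditions hold, the structures in (2) can be chosen hypertight.
\end{thm}

Thus the theorem of Colin and Honda--Kazez--Mati\'c holds for coarse isomorphism classes, except on
flat and Nil manifolds, where it already fails for commensurability classes.

The invariant behind Theorem \ref{main} is a version of Giroux's torsion \cite{Gi1}. Let $T$ be an
incompressible torus in a closed irreducible manifold $M$. The cover $M_T$ associated to $\pi_1(T)$
is diffeomorphic to $T^2\times\R$ \cite{Si}. Let $\Theta(M,\xi,T)\in[0,\infty]$ be the supremum of
the numbers $\theta$ for which
$$\bigl(T^2\times[0,\theta],\ \ker(\cos z\,dx-\sin z\,dy)\bigr)$$
has a $\pi_1$-injective contact embedding in $M_T$.

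\begin{thm}\label{invariance}
Let $(M,\xi)$ and $(M',\xi')$ be closed, irreducible and universally tight, and let $T\subset M$
and $T'\subset M'$ be incompressible tori. Suppose that a coarse isomorphism takes a lift of $T$ to
within finite Hausdorff distance of a lift of $T'$. Then
$$\Theta(M,\xi,T)\leq\Theta(M',\xi',T')+2\pi.$$
\end{thm}

For commensurability classes, the torus is no longer needed if we count structures on all finite
covers.

\begin{thm}\label{virtual}
Let $M$ be a closed, connected, oriented, irreducible 3-manifold. The universally tight contact
structures on the finite covers of $M$ fall into infinitely many commensurability classes if and
only if $\pi_1(M)$ is not virtually nilpotent.
\end{thm}

For hyperbolic $M$ we do not know whether Theorem \ref{virtual} holds for coarse isomorphism
classes. Also, we prove that $\Theta$ is finite only for the structures that we construct, and we
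leave open the following:

\begin{question}
Let $\xi$ be universally tight and let $T$ be a torus of the geometric decomposition of a
nongeometric manifold $M$. Is $\Theta(M,\xi,T)$ always finite?
\end{question}

The contact structures we use are essentially those of \cite{Gi1,Co3,HKM,CH}; what is new is the
way of distinguishing them. Bounding torsion by a Bennequin inequality in a covering space is an
idea of Kanda, Giroux and Colin \cite{Ka,Gi1,Co2,Co3}. The fact that twisting along a torus
disappears in the universal cover underlies Colin's gluing theorem \cite{Co1}. We make the twisting
disappear about two different centers at once. This gives an inequality which needs no periodicity
and therefore survives a quasi-isometry.

\s\n
{\it Necessary background.} We assume familiarity with convex surfaces and sutured manifolds, as in
\cite{HKM}, and with the geometrization of 3-manifolds \cite{Sc,AFW}. We use the Bennequin
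inequality \cite{Be,El1} in the form $sl(K)\leq-1$ for a transverse unknot $K$ in a tight contact
manifold. The other results we need are stated where they are used.

\s\n
{\it Conventions.}
\be
\item Contact structures are positive and co-oriented. Contactomorphisms may reverse the
co-orientation.
\item A contact form is {\it hypertight} if it has no contractible closed Reeb orbit. A contact
structure is hypertight if it admits such a form.
\item $\alpha_0=\cos z\,dx-\sin z\,dy=\re(e^{iz}dw)$ on $\C\times\R$, where $w=x+iy$. The
$z$-direction is called {\it vertical}, and $T^2=\C/\Z[i]$.
\item An embedding of $T^2\times I$ is {\it essential} if it is $\pi_1$-injective.
\item $\mathcal{N}_r(A)$ = closed $r$-neighborhood of $A$.
\item Corners of piecewise Legendrian curves, and of piecewise positively transverse curves, are
understood to be rounded.
\ee

\section{Untwisting and the Bennequin inequality}

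\begin{defn}
A {\rm slab} of width $\theta$ is a copy of $(\C\times[z_0,z_0+\theta],\ker\alpha_0)$. A
{\rm layer} of width $\theta$ is a copy of its quotient $T^2\times[z_0,z_0+\theta]$. A map $j$
between metric spaces is {\rm uniform} if, for all sequences $p_k,q_k$, the distances
$d(jp_k,jq_k)$ are bounded exactly when the distances $d(p_k,q_k)$ are bounded.
\end{defn}

Slabs carry the Euclidean metric, and their embeddings are always contact embeddings.
Quasi-isometries are uniform. So is a continuous map of proper metric spaces which is equivariant
for a group acting properly discontinuously by isometries, cocompactly on the source. Compositions
of uniform maps are uniform.

In this section $(X,\xi)$ is a tight contact manifold diffeomorphic to $\R^3$, with a complete
Riemannian metric.

\begin{lemma}[Untwisting]\label{untwist}
Let $n\geq0$ be an integer and let $\theta>2\pi n$. There is a constant $\kappa\geq1$ with the
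following property. Let $W=\C\times[0,\theta]$ be a properly embedded slab in $X$, and let
$D_1,D_2\subset\C$ be open disks of radius $r$ whose centers are more than $2\kappa r$ apart. Let
$K$ be a transverse unknot such that
\be
\item $K\cap W\subset(D_1\cup D_2)\times[0,\theta]$, and
\item the link $(\bdry D_1\cup\bdry D_2)\times\{0\}$ is isotopic in $X- K$ to a pair of small
meridians of $K$.
\ee
Then $sl(K)\leq-2n-1$.
\end{lemma}

\begin{proof}
Choose a diffeomorphism $h:[0,\theta]\to[0,\theta-2\pi n]$ with $0<h'\leq1$, equal to $z$ near $0$
and to $z-2\pi n$ near $\theta$. Put $\kappa=\max(1/h')$. Let $(X',\xi')$ be obtained from $X$ by
replacing $W$ with $W'=\C\times[0,\theta-2\pi n]$. This makes sense because $\alpha_0$ is
$2\pi$-periodic in $z$.

In the coordinates $q+ip=e^{iz}w$ we have $\alpha_0=dq+p\,dz$. Hence
$$(q,p,z)\mapsto(q,\,p/h'(z),\,h(z))$$
is a contactomorphism $W\to W'$. In the original coordinates it is $(w,z)\mapsto(A(z)w,h(z))$,
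where
$$A(z)=e^{-ih(z)}\circ\operatorname{diag}(1,1/h'(z))\circ e^{iz}.$$
The real linear map $A(z)$ has norm at most $\kappa$ and is the identity for $z$ near $0$ or
$\theta$. Conjugate this contactomorphism by the translation taking $0$ to the center of $D_j$, and
call the result $\Phi_j$, $j=1,2$. Each $\Phi_j$ extends by the identity to a contactomorphism
$X\to X'$. In particular $X'$ is tight.

Define $K'\subset X'$ by applying $\Phi_j$ to the part of $K$ in $D_j\times[0,\theta]$, $j=1,2$,
and leaving the rest of $K$ alone. The two images lie in disjoint cylinders of radius $\kappa r$,
so $K'$ is an embedded transverse knot.

Since $X$ and $W$ are contractible, $\xi$ has a nowhere zero section $\nu$ equal to $\bdry_z$ on
$W$. Let $\nu'$ be the section of $\xi'$ equal to $\bdry_z$ on $W'$ and to $\nu$ elsewhere. The
self-linking numbers of $K$ and $K'$ are given by the framings $\nu$ and $\nu'$. The vector
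$d\Phi_j(\bdry_z)$ lies in $\xi'$ and has positive vertical component. So a linear homotopy
identifies the framing $\nu'$ of $K'$ with the image of the framing $\nu$ of $K$.

Now identify $X$ with $X'$ smoothly by $(w,z)\mapsto(w,h(z))$, and deform the diagonal factor of
$A(z)$ to the identity. This deforms $A(z)$ to the rotation $e^{i(z-h(z))}$. Hence, as a framed
knot, $K'$ is obtained from $K$ by $n$ right-handed full twists along each of the disks
$D_j\times\{0\}$. Such twisting is Dehn surgery on the boundary circles, so its result depends only
on the isotopy class of these circles in $X-K$. A right-handed twist along a meridian disk preserves
the knot type and adds $1$ to the framing. By (2), $K'$ is an unknot and $sl(K')=sl(K)+2n$. The
Bennequin inequality in $X'$ finishes the proof.
\end{proof}

We will apply Lemma \ref{untwist} to slabs whose position is known only up to bounded distance. The
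following notion lets us verify condition (2) for them.

\begin{defn}
A {\rm corridor} is a closed region $Y\subset X$, bounded by two disjoint properly embedded planes,
such that every compact subset of $Y$ has a neighborhood in $Y$ which is a 3-ball. A
{\rm crossing arc} is a properly embedded arc in $Y$ joining the two planes. A slab {\rm divides}
$Y$ if it lies in the interior of $Y$ and separates the two planes.
\end{defn}

\begin{lemma}\label{corridor}
Let $X$ be the universal cover of a closed, oriented, irreducible manifold $M$, and let
$\Sigma\subset M$ be a disjoint union of incompressible tori. The region between any two components
of the preimage of $\Sigma$ is a corridor.
\end{lemma}

\begin{proof}
The region is a union of universal covers of components of $M$ cut along $\Sigma$, glued along
boundary planes in the pattern of a tree. By Waldhausen \cite[Theorem 8.1]{Wa}, each of these covers
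is a 3-ball with a closed subset of its boundary removed, so its compact subsets have ball
neighborhoods. It suffices to check that this property passes from $Y_1$ and $Y_2$ to their union
along a boundary plane $P$. Given a compact set $C$, take a disk $D\subset P$ containing $C\cap P$
in its interior, and ball neighborhoods $B_j$ of $(C\cap Y_j)\cup D$ in $Y_j$. Push $B_j$ slightly
off $P-D$. Then $B_1\cap B_2=D$, and $B_1\cup B_2$ is a ball neighborhood of $C$.
\end{proof}

\begin{thm}[Crossing]\label{crossing}
Let $a,a'$ be crossing arcs of a corridor $Y$, and let $g$ be an isometry of $X$ whose orbits tend
to infinity. Let $W$ be a uniformly embedded slab which divides $g^LY$ for all integers $L\geq0$.
Suppose that there is a constant $c$ such that, for every ball $Z\subset Y$ and all sufficiently
large $L$, some unknot $K$ has the following properties:
\be
\item $K$ is transverse with $sl(K)\geq-c$, or Legendrian with $tb(K)\geq-c$.
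\item $K$ contains $a\cup g^La'$, and the rest of $K$ misses $W\cup Z\cup g^LZ$.
\ee
Then the width of $W$ is at most $\pi(c+1)$.
\end{thm}

\begin{proof}
Write $W=\C\times[0,\theta]$, let $n$ be the largest integer with $2\pi n<\theta$, and let $\kappa$
be given by Lemma \ref{untwist}. We must show that $2n+1\leq c$.

Put $a_1=a$ and $a_2=g^La'$. Both arcs meet $W$; let $w_j$ be the $\C$-coordinate of a point of
$a_j\cap W$. Let $C_j(r)\subset W$ be the cylinder $\{|w-w_j|<r\}$. We make three choices, all
independent of $L$ because $W$ is uniformly embedded and $g$ is an isometry.
\be
\item[(i)] Choose $r$ with $a_j\cap W\subset C_j(r)$, and then $\rho$ with
$C_j(r)\subset\mathcal{N}_\rho(a_j)$.
\item[(ii)] Choose a ball $Z$ which is a neighborhood in $Y$ of $Y\cap\mathcal{N}_\rho(a\cup a')$.
Put $Z_1=Z$ and $Z_2=g^LZ$. The closure of $C_j(r)$ lies in the interior of $Z_j$.
\item[(iii)] Choose $r'>r$ with $Z_j\cap W\subset C_j(r')$.
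\ee
Now take $L$ so large that $Z_1\cap Z_2=\emptyset$, that $|w_1-w_2|>2\kappa r'$, and that $K$
exists. Then $K\cap W\subset C_1(r)\cup C_2(r)$, and the sphere $\bdry Z_j$ meets $K$ only at the
two ends of $a_j$.

Pick a level plane $P=\C\times\{z\}$ of $W$ transverse to both spheres. The annulus
$A_j=\{r\leq|w-w_j|\leq r'\}\subset P$ misses $K$. Its inner boundary lies inside $Z_j$ and its
outer boundary lies outside, so $A_j\cap\bdry Z_j$ contains a circle $\delta_j$ which is essential
in $A_j$. The linking number of $\delta_j$ with $K$ is the intersection number of $a_j$ with $P$,
which is $\pm1$. Therefore $\delta_j$ separates the two points of $K\cap\bdry Z_j$, and it can be
shrunk in $\bdry Z_j-K$ to a small meridian. We have isotoped the inner boundary of $A_j$ to a
meridian within $(A_j\cup\bdry Z_j)-K$, and these sets are disjoint for $j=1,2$.

Thus $K$ satisfies conditions (1) and (2) of Lemma \ref{untwist}. If $K$ is Legendrian, orient it so
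that its rotation number is nonpositive and replace it by a close positive transverse push-off,
which has $sl\geq tb(K)$. In either case the lemma gives $-c\leq-2n-1$.
\end{proof}

Except in one case, our unknots will be the boundaries of rectangles.

\begin{lemma}\label{rectangle}
Let $Y$ be a corridor, invariant under an isometry $g$ whose orbits tend to infinity. Let $b$ be a
Legendrian arc which contains a crossing arc $a$ in its interior. Suppose that the flow of a
contact vector field $v$ sweeps $b$ out into an embedded strip $b\times\R$ which meets $Y$ in
$a\times\R$, and that the time-one map agrees with $g$ on this strip. If $v\in\xi$ at exactly $k+1$
points of $b$, including both ends, then every uniformly embedded slab dividing $Y$ has width at
most $\pi(k+1)$.
\end{lemma}

\begin{proof}
The boundary $K$ of $b\times[0,L]$ is a Legendrian unknot, and $K\cap Y=a\cup g^La$. Along the two
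sides which are flow lines, $\xi$ is tangent to the rectangle. Along each copy of $b$, it is tangent
to the rectangle at exactly $k+1$ points. Since $v$ is a contact vector field, $\xi$ turns in the
left-handed direction at each of them, and so makes $k$ left half-turns relative to the rectangle.
Hence $tb(K)=-k$ for all $L$, and Theorem \ref{crossing} applies with $a'=a$ and $c=k$.
\end{proof}

\section{Contact structures on $T^2\times I$ and proof of Theorem \ref{invariance}}

\subsection{Universally tight structures and layers}

We need two consequences of the classification of tight contact structures on $T^2\times I$.

\begin{thm}[Giroux, Honda]\label{classification}
Let $\zeta$ be a universally tight contact structure on $V=T^2\times I$.
\be
\item Suppose that $\bdry V$ is convex, and let $\varepsilon>0$. There is $\theta\geq0$ such that
$V$ embeds essentially in the interior of a layer of width $\theta+\varepsilon$ and, if $\theta>0$,
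contains an essential layer of width $\theta$.
\item Suppose that near $\bdry V$ the structure $\zeta$ is given by a form $f_1(s)dx+f_2(s)dy$,
$s\in I$. Then $\zeta$ is isotopic, relative to a neighborhood of $\bdry V$, to a structure given by
such a form everywhere. After reparametrizing $I$, this is a layer.
\ee
\end{thm}

Part (2) is contained in \cite[Theorem 1.5]{Gi2}. For (1), see \cite[Section 5]{H} and the summary
in \cite[Sections 2.1, 2.3 and 4.2]{HKM}: $V$ is obtained from a layer, or from a single level torus
in the non-rotative case, by making the boundary convex and then folding it. Both operations take
place in arbitrarily small neighborhoods of the boundary levels.

\subsection{Non-squeezing for slabs}

Any two slabs are contactomorphic, as the coordinates $(q,p,z)$ above show. The width becomes
visible once we ask for uniform maps.

\begin{prop}\label{nonsqueezing}
If a slab of width $\theta$ is uniformly embedded in $(\C\times\R,\ker\alpha_0)$ and divides
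$\C\times[0,\theta']$, then $\theta\leq\theta'+2\pi$. In particular, the same inequality holds if a
layer of width $\theta$ embeds essentially in a layer of width $\theta'$.
\end{prop}

\begin{proof}
The form $\alpha_0=dq+p\,dz$ defines the standard tight structure on $\R^3$. Let
$k=\lfloor\theta'/\pi\rfloor+1$, and choose $z_0<0$ with $z_0+k\pi>\theta'$. Let
$b=\{0\}\times[z_0,z_0+k\pi]$, and let $v$ be the constant vector field $ie^{-iz_0}$ in the
$\C$-direction. Then $\alpha_0(v)=-\sin(z-z_0)$, and Lemma \ref{rectangle} gives
$\theta\leq\pi(k+1)\leq\theta'+2\pi$. For the last assertion, widen the target layer by an
arbitrarily small amount and pass to universal covers.
\end{proof}

\subsection{Proof of Theorem \ref{invariance}}

Let $\phi:X\to X'$ be the coarse isomorphism, and let $\widetilde T$, $\widetilde T'$ be the given
lifts. Identify $M_T$ and $M'_{T'}$ with the quotients of $X$ and $X'$ by the stabilizers of these
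planes. An essential layer of width $\theta$ in $M_T$ lifts to a uniformly embedded slab
$W\subset X$ at finite Hausdorff distance from $\widetilde T$. Each side of $W$ contains points
arbitrarily far from $W$.

The slab $\phi(W)$ lies in a bounded neighborhood of $\widetilde T'$. It therefore lies in the
interior of the preimage $\widetilde V$ of an essential $V=T^2\times I\subset M'_{T'}$, whose
boundary we may take to be convex. The set $X'-\widetilde V$ has two components. Each side of
$\phi(W)$ meets this set, because $\phi$ is a quasi-isometry and $\widetilde V$ lies in a bounded
neighborhood of $\phi(W)$. So $\phi(W)$ separates the two boundary planes of $\widetilde V$.

We may assume that $\Theta'=\Theta(M',\xi',T')$ is finite. By Theorem \ref{classification}(1), $V$
embeds essentially in the interior of a layer of width $\Theta'+\varepsilon$. The lift
$\widetilde V\to\C\times\R$ of this embedding and the inclusion $\widetilde V\to X'$ are both
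equivariant, hence uniform. Composing, we get a uniform embedding of $W$ in $\C\times\R$ which
divides a slab of width $\Theta'+\varepsilon$. Proposition \ref{nonsqueezing} gives
$\theta\leq\Theta'+\varepsilon+2\pi$ for every $\varepsilon>0$. \qed

\section{Torus boundary case}

A {\it block} is a compact, connected, oriented 3-manifold $N$ whose boundary is a nonempty union of
tori, and which either has hyperbolic interior of finite volume or is Seifert fibered over an
orientable orbifold of negative Euler characteristic. We put a contact form on each block, and then
show that one cannot find more than a full turn of twisting by passing through the block.

The construction rests on the following result of \cite{CH}, with the boundary condition normalized
as in \cite{CGHH}.

\begin{thm}[Colin--Honda]\label{sutured}
Let $(N',\gamma)$ be a taut sutured manifold with annular sutures, such that $R_\pm(\gamma)$ have no
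closed components. Then $N'$ carries a hypertight contact form whose Reeb field enters along
$R_-(\gamma)$ and exits along $R_+(\gamma)$. Near each suture annulus $\{s=0\}$ the form is
$dt+e^sdx$, in coordinates $(x,s,t)\in\R/l\Z\times(-\varepsilon,0]\times[0,t_0]$.
\end{thm}

A {\it band} in a surface $S$ is a rectangle with two opposite sides on $\bdry S$. Its other two
sides, called its {\it long sides}, are properly embedded arcs.

\begin{prop}\label{forms}
Every block $N$ carries a hypertight contact form $\alpha$ which equals $dt+e^sdx$ near $\bdry N$,
where $s\leq0$ is a collar coordinate and $(x,t)$ are linear coordinates on the boundary tori, and
which has the following properties.
\be
\item If $N$ is Seifert fibered, the Reeb flow runs along the fibers, with period $1$ on the regular
ones.
\item If $N$ is hyperbolic, there is a properly embedded, oriented, incompressible surface $S$ which
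meets every boundary torus and all of whose components have negative Euler characteristic. Near
$\bdry N$ it is a union of annuli $\{t=\mathrm{const}\}$. We have $d\alpha>0$ on $S$ and $\alpha>0$
on $\bdry S$. Finally, $S$ contains disjoint bands whose complement is a union of disks, and
$\alpha>0$ on the oriented boundary of each band.
\ee
\end{prop}

\begin{proof}
By a {\it Liouville form} on a compact oriented surface we mean a 1-form $\beta$ with $d\beta>0$
which equals $e^sdx$ on fixed collars of the boundary. Liouville forms make up a convex set.

A Seifert fibered block is the mapping torus of a periodic diffeomorphism of a surface with
boundary, and its fibers are the suspension orbits. Choose collars on which the diffeomorphism acts
by translations in $x$, and average a Liouville form to get an invariant one, $\beta$. A constant
multiple of $dt+\beta$ is as required, after rescaling the coordinates.

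Let $N$ be hyperbolic. The restriction of $H^1(N;\Z)$ to each boundary torus is nonzero, so some
class is nonzero on all of them. Represent the dual class by an incompressible norm-minimizing
surface whose boundary is coherently oriented on each torus, and discard its closed components. The
remaining surface $S$ is norm-minimizing and has no disk or annulus components. Cutting $N$ along
$S$ gives a taut sutured manifold $N'$ with annular sutures, in which $R_\pm$ are copies of $S$; see
\cite{Ga} and \cite[Section 3]{HKM}. Give $N'$ the form from Theorem \ref{sutured}. By extending the
collars in the $s$-direction we may assume that the lengths $l$ are all equal. We may then isotop
the identifications $R_\pm\cong S$ so that the form restricts to Liouville forms $\beta_\pm$ for the
same collars of $S$.

Choose thin bands whose complement in $S$ is a union of disks. Slant their long sides slightly in
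the collars, so that $dx>0$ along them there. Extend $e^sdx$ to a neighborhood of the long sides as
a primitive of a positive area form, positive on each long side and with very small integral over
it. This primitive has positive integral around each band and each complementary disk. It therefore
extends over these regions to a Liouville form $\beta_*$.

Let $\beta_\sigma$, $\sigma\in[0,1]$, be a path of Liouville forms equal to $\beta_+$, $\beta_*$,
$\beta_-$ for $\sigma$ near $0$, $\frac12$, $1$ respectively. For large $\ell$, the form
$dt+\beta_{t/\ell}$ on $S\times[0,\ell]$ is contact, and its Reeb field is positively transverse to
the slices. Glue $S\times[0,\ell]$ to $N'$ to recover $N$, and identify $S$ with the middle slice. A
closed Reeb orbit either has positive intersection number with $S$, or lies in $N'$, whose
components are $\pi_1$-injective. In neither case is it contractible.
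\end{proof}

Near $\bdry N$, after a linear change of coordinates on the torus and a reparametrization of $s$,
the form $\alpha$ is $\rho(z)\alpha_0$ for a positive function $\rho$. So a layer can be attached to
$N$ by continuing these coordinates.

\begin{prop}\label{side}
Let $(M,\xi)$ be closed, irreducible and universally tight, with universal cover $X$. Suppose that
$M$ contains a block $(N,\ker\alpha)$ as in Proposition \ref{forms}, that $\bdry N$ is incompressible
in $M$, and that the collar of each boundary torus continues outside $N$ as a layer of width greater
than $\pi$. Let $F$ be a boundary plane of a lift $\widetilde N\subset X$, with stabilizer
$\Lambda\cong\Z^2$, and let $X_F$ be the component of $X-F$ which meets $\widetilde N$. Then every
essential layer in $X_F/\Lambda$ has width at most $2\pi$.
\end{prop}

\begin{proof}
The layer lifts to a $\Lambda$-invariant, uniformly embedded slab $W\subset X_F$. Since
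$X_F/\Lambda\cong T^2\times(0,\infty)$, there is $d_0$ such that $W$ lies in $\mathcal{N}_{d_0}(F)$
and separates $F$ from $X_F-\mathcal{N}_{d_0}(F)$.

We first find boundary planes of $\widetilde N$ beyond $W$. The group $\pi_1(N)$ acts on $\HH^3$,
or on $\HH^2$ through a cusped hyperbolic structure on the base orbifold, and $\Lambda$ preserves a
horoball $H$. Let $\gamma\in\pi_1(N)$ act loxodromically. The distance from $H$ to $\gamma^kH$ tends
to infinity, and it depends only on the double coset $\Lambda\gamma^k\Lambda$. On the other hand,
the elements which move $F$ to within distance $d_0$ of itself lie in finitely many double cosets.
So for large $k$ the plane $Q=\gamma^kF$ misses $\mathcal{N}_{d_0}(F)$. Fix such a plane $Q$. The
region between $F$ and $Q$ is a corridor by Lemma \ref{corridor}, and $W$ divides it and all its
$\Lambda$-translates.

\s\n
{\bf Case 1.} Suppose that $N$ is Seifert fibered. Then $\widetilde N$ is a principal $\R$-bundle
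with connection form $\alpha$. Let $a$ be a Legendrian lift of an embedded arc in the base, joining
$F$ to $Q$ and running in the $s$-direction near its ends. Extend the Reeb field $v$ of
$\widetilde N$ as a constant vector field over the slabs attached along $F$ and $Q$. It is a contact
vector field, and its time-one map is the deck transformation $g\in\Lambda$ given by the regular
fiber. Extend $a$ vertically into each of the two slabs until the first level where $v\in\xi$. These
levels exist because the widths exceed $\pi$. Lemma \ref{rectangle} applies to the extended arc with
$k=1$, and the width of $W$ is at most $2\pi$.

\s\n
{\bf Case 2.} Suppose that $N$ is hyperbolic. Let $\widetilde S\subset\widetilde N$ be a component
of the preimage of $S$ with a boundary line $\lambda\subset F$. Let $g\in\Lambda$ be the generator
of the stabilizer of $\lambda$ which translates $\lambda$ against its orientation.

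As observed in \cite[Section 4.4]{HKM}, $\widetilde S$ meets each boundary plane of $\widetilde N$
in at most one line. Indeed, $\widetilde S$ separates $\widetilde N$ and its lines on a given plane
are coherently oriented, so the strip between two adjacent lines would lie on both sides of
$\widetilde S$. The stabilizer of $\widetilde S$ is a nonabelian free group, so we may choose
$\gamma$ in it. Then $\widetilde S$ meets $Q$ in a line $\mu$.

The lifted bands and complementary disks of $\widetilde S$ are arranged as the edges and vertices of
a tree. Call a connected union of disks, together with all the bands adjacent to them, a {\it patch}.
The oriented boundary of a patch consists of segments of $\bdry\widetilde S$ and long sides of bands
in the patch, so it is positively transverse.

Take a compact patch $\Omega_0$ meeting both $\lambda$ and $\mu$. Its boundary contains an arc $b$
from $\lambda$ to $\mu$ and an arc $b'$ from $\mu$ to $\lambda$, whose interiors miss
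$\lambda\cup\mu$. Push $F$ and $Q$ slightly into the collar of $\widetilde N$, and let $Y$ be the
corridor between the new planes. Then $a=b\cap Y$ and $a'=b'\cap Y$ are crossing arcs, and $W$
divides $g^LY$ for all $L$. We verify the hypothesis of Theorem \ref{crossing} with $c=1$. Given a
ball $Z\subset Y$, choose $d_1$ so that the $\Lambda$-invariant set $B=\mathcal{N}_{d_1}(F)$ contains
$W\cup Z\cup\Omega_0$.

\begin{claim}
There is an embedded $g$-invariant strip $\Pi\cong\R\times[0,1]$, which is the union of a patch
$\Omega\supset\Omega_0$ and of disks in $\bdry\widetilde N$, whose boundary consists of $\lambda$ and
a positively transverse line $\lambda'$ disjoint from $B$.
\end{claim}

\begin{proof}[Proof of claim]
If two groups of deck transformations act cocompactly on two closed subsets of $X$, then their
intersection acts cocompactly on the intersection of the subsets. It follows that
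$\widetilde S\cap B$ is compact modulo $g$. It also follows that $P\cap B$ is compact for every
boundary plane $P\neq F$ of $\widetilde N$, since distinct cusp subgroups intersect trivially.

In particular, only finitely many boundary lines of $\widetilde S$ meet $B$, modulo $g$. Consider
one of them other than $\lambda$, and let $P$ be the plane containing it. The characteristic
foliation of $P$ is linear and transverse to the line. Choose a segment of the line whose interior
meets every leaf through $P\cap B$. Let $\Omega$ be a $g$-invariant patch, compact modulo $g$, which
contains all these segments and a neighborhood of $\widetilde S\cap B$ in $\widetilde S$. Then
$\Omega$ is a strip, and $\lambda$ is one of its boundary lines. The other consists of long sides of
bands, which miss $B$, and of compact segments $\sigma=\Omega\cap P$.

Suppose that such a segment $\sigma$ meets $B$. Push its interior along the leaves of $P$, all to
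the same side, far enough that the new arc misses $P\cap B$. This is possible because the leaves
through the endpoints of $\sigma$ miss $B$. The new arc is still positively transverse. Add the disk
swept out to $\Omega$, and do this $g$-equivariantly for all such $\sigma$. The added disks lie in
distinct planes, and each meets $\widetilde S$ only in its segment $\sigma$. The result is the strip
$\Pi$.
\end{proof}

The line $\mu$ meets $B$, so the segment $\Omega\cap\mu$ meets $\lambda'$ exactly in its two
endpoints. Extend $b$ forward along $\mu$, and $b'$ backward along $\mu$, until they reach
$\lambda'$. Call the extended arcs $\bar b$ and $\bar b'$. For large $L$, let $K$ be the simple
closed curve in $\Pi$ which follows $\bar b$, then $\lambda'$, then $g^L\bar b'$, and then $\lambda$.
By the choice of $g$, it runs along $\lambda$ and $\lambda'$ in their positive directions. So $K$ is
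positively transverse.

The curve $K$ is the oriented boundary of a disk $E\subset\Pi$. All tangencies of $\xi$ with
$\widetilde S$ are positive, because $d\alpha>0$ there. There are no tangencies on the disks in
$\bdry\widetilde N$. None are created by smoothing $E$ along the segments $\sigma$, since these are
transverse to $\xi$. Hence $sl(K)=-\chi(E)=-1$.

It remains to check that $K-(a\cup g^La')$ misses $W\cup Z\cup g^LZ$. The line $\lambda$ lies outside
$Y\cup g^LY$, and $\lambda'$ misses $B$. The bounded set $\bar b-a$ lies outside $Y$, so it misses
$W\cup Z$, and it misses $g^LZ$ for large $L$. The same reasoning applies to $g^L(\bar b'-a')$. By
Theorem \ref{crossing}, the width of $W$ is at most $2\pi$.
\end{proof}

\section{Closed case}

\subsection{Topological preliminaries}

\subsubsection{Decomposition into blocks}\label{blocks}
Suppose that $M$ satisfies condition (1) of Theorem \ref{main}. By geometrization, $M$ is of one of
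three types.
\be
\item[(A)] $M$ is nongeometric. Its geometric decomposition is a nonempty family of disjoint
incompressible tori and one-sided Klein bottles. The complementary pieces are hyperbolic, or Seifert
fibered over orbifolds of negative Euler characteristic.
\item[(B)] $M$ is Seifert fibered over a hyperbolic orbifold.
\item[(C)] $M$ is a quotient of $\Sol$.
\ee
In types (A) and (B) there is a nonempty family $\mathcal{T}$ of disjoint $\pi_1$-injective tori and
Klein bottles whose exterior is a union of blocks. In type (A), start with the geometric
decomposition. In each Seifert piece with nonorientable base, add the Klein bottles over disjoint
one-sided curves whose complement is orientable. Do the same in type (B) if the base is
nonorientable. If the base is orientable, an incompressible torus is isotopic to a union of fibers,
and we take this torus. Should it bound a twisted $I$-bundle over a Klein bottle, we take the Klein
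bottle instead. Thus in type (B) all members of $\mathcal{T}$ are unions of fibers.

\subsubsection{Quasi-isometries}
For each type we need one fact about quasi-isometries $\phi$ of the universal cover $X$.

\begin{thm}\label{qi}
\be
\item[(A)] {\rm (Kapovich--Leeb \cite{KL})} $\phi$ takes each lift of a surface of the geometric
decomposition to within finite Hausdorff distance of such a lift.
\item[(B)] {\rm (Rieffel \cite{Ri}, Kapovich--Kleiner--Leeb \cite{KKL})} Let $\varpi:X\to\HH^2$ be the
projection along the fibers. For each geodesic $\ell$ there is a geodesic $\ell'$ such that
$\phi(\varpi^{-1}(\ell))$ is at finite Hausdorff distance from $\varpi^{-1}(\ell')$.
\item[(C)] {\rm (Eskin--Fisher--Whyte \cite{EFW})} Write the metric of $\Sol$ as
$e^{2t}dx^2+e^{-2t}dy^2+dt^2$. Then one of the functions $t\circ\phi\pm t$ is bounded.
\ee
\end{thm}

Statement (B) is proved for $\HH^2\times\R$. It also covers $\widetilde{SL}_2(\R)$, which admits a
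quasi-isometry to $\HH^2\times\R$ commuting with the projections \cite{Ge}.

\subsection{Gluing the blocks}

Let $M$ be of type (A) or (B), and let $n\geq1$. Give each block the form from Proposition
\ref{forms}. As a neighborhood of a torus of $\mathcal{T}$, take $T^2\times[z_0,z_1]$ with a form
$\rho(z)\alpha_0$, $\rho>0$. As a neighborhood of a Klein bottle, take $z_0=-z_1$ and $\rho$ even,
and divide by the free involution $(w,z)\mapsto(\bar w+\frac12,-z)$, which preserves the form. Attach
these neighborhoods to the blocks by linear maps in the required isotopy classes. Matching the forms
prescribes $z_0$ and $z_1$ modulo $2\pi$, and prescribes $\rho$ near the ends. We can therefore
arrange that
$$2\pi n<z_1-z_0\leq2\pi(n+2)$$
for every member of $\mathcal{T}$. Let $\xi_n$ be the resulting contact structure on $M$.

The Reeb field of $\rho(z)\alpha_0$ is tangent to the level tori and linear on each. So every closed
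Reeb orbit lies in a block, or in a level torus or Klein bottle, and is not contractible there. All
of these are $\pi_1$-injective. Hence $\xi_n$ and its finite covers are hypertight, and they are
tight by Hofer's theorem \cite{Ho}. Since $\pi_1(M)$ is residually finite \cite{He}, $\xi_n$ is
universally tight.

\begin{prop}\label{theta}
If $T$ is a boundary torus of a block, then
$$2\pi n<\Theta(M,\xi_n,T)\leq2\pi n+17\pi.$$
\end{prop}

\begin{proof}
The neighborhood adjacent to $T$ lifts to a layer in $M_T$, so that
$$M_T=E_-\cup(T^2\times[z_0,z_1])\cup E_+,\qquad E_\pm\cong T^2\times[0,\infty).$$
This gives the lower bound. By Proposition \ref{side}, essential layers in the interior of $E_\pm$
have width at most $2\pi$.

The coordinates of the middle layer extend over a collar of $\bdry E_+$. Let $T_+$ be a level
$\{z=z_1+\varepsilon\}$ in this collar, with $\varepsilon<\pi/2$. Choose an essential
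$V=T^2\times I$ with convex boundary in the interior of $E_+$, whose interior contains $T_+$ and any
prescribed compact set beyond $T_+$. By Theorem \ref{classification}(1), $V$ embeds essentially in
the interior of a layer of width $3\pi$. Let $U$ be the part of that layer beyond the image of $T_+$.
By Theorem \ref{classification}(2), $U$ is itself a layer, in coordinates which extend the given ones
near $T_+$. Its width is at most $5\pi$ by Proposition \ref{nonsqueezing}.

Treat $E_-$ in the same way, and attach the two layers so obtained to the middle one. We find that
every compact subset of $M_T$ lies in an essential $T^2\times I$ which embeds essentially in a layer
of width at most $z_1-z_0+11\pi$. Proposition \ref{nonsqueezing} now gives
$\Theta(M,\xi_n,T)\leq z_1-z_0+13\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first prove that (1) implies (2), with hypertight structures.

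\s\n
{\bf Type (A).} Suppose that $\xi_n$ and $\xi_m$ are coarsely isomorphic, with $n\geq m$. Each lift
of a surface of the geometric decomposition is at finite Hausdorff distance from a lift of a boundary
torus of a block. By Theorem \ref{qi}(A), we may therefore apply Theorem \ref{invariance} to two such
tori. Proposition \ref{theta} gives $2\pi n<2\pi m+19\pi$, so $n\leq m+9$. Thus no two of
$\xi_{10},\xi_{20},\xi_{30},\dots$ are coarsely isomorphic.

\s\n
{\bf Type (B).} Let $\phi:(X,\xi_n)\to(X,\xi_m)$ be a coarse isomorphism, and let $W$ be one of the
slabs of $\xi_n$ lying over a neighborhood of a member of $\mathcal{T}$. Here $\phi(W)$ need not lie
near a lift of a torus, so we use Lemma \ref{rectangle} directly. By Theorem \ref{qi}(B), $\phi(W)$
is contained in a set $\varpi^{-1}(\mathcal{N}_d(\ell'))$ and is at finite Hausdorff distance from
it. As in the proof of Theorem \ref{invariance}, $\phi(W)$ separates the two complementary components
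$X_+$ and $X_-$ of this set.

The structure $\xi_m$ is invariant under a vector field $v$ on $X$ which is tangent to the fibers. It
is equal to plus or minus the Reeb field on each lifted block and is constant on each slab. These
definitions match because the attaching maps are linear and preserve the class of the fiber up to
sign. The time-one map $g$ of $v$ is the deck transformation given by the regular fiber.

Each lifted block projects to a region of $\HH^2$ whose limit set is a Cantor set. Every limit point
is the limit of a sequence of boundary lines of the region, with visual diameters tending to zero.
So each lifted block has infinitely many boundary planes in $X_+$, or infinitely many in $X_-$. Both
cases occur, because the union of the limit sets is dense in $\bdry\HH^2$. The lifted blocks are the
vertices of a tree. Hence there are two of them, either equal or joined by a single slab, with
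boundary planes $Q_+\subset X_+$ and $Q_-\subset X_-$ that do not bound the joining slab. The region
$Y$ between $Q_+$ and $Q_-$ is a corridor, and $\phi(W)$ divides it.

Join $Q_-$ to $Q_+$ by a Legendrian arc with embedded projection to $\HH^2$, which stays in the two
blocks and the joining slab and is vertical in the slab. Extend it vertically beyond $Q_\pm$ to the
first points where $v\in\xi_m$. The joining slab has width at most $2\pi(m+2)$, so the arc has at
most $2m+5$ interior points where $v\in\xi_m$. Lemma \ref{rectangle} applies with $k\leq2m+6$ and
gives $2\pi n<\pi(2m+7)$. So $n\leq m+3$, and again no two of $\xi_{10},\xi_{20},\dots$ are coarsely
isomorphic.

\s\n
{\bf Type (C).} Write $M=\Sol/\Gamma$. Since $\Sol$ has an orientation-reversing isometry, we may
assume that $M$ is oriented by $dx\wedge dy\wedge dt$. Put $\omega=e^tdx+ie^{-t}dy$. An
orientation-preserving isometry acts either by $t\mapsto t+c$, $\omega\mapsto\pm\omega$, or by
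$t\mapsto c-t$, $\omega\mapsto\pm i\bar\omega$. The group $\Gamma$ acts on the $t$-axis through a
discrete infinite cyclic or dihedral group, and the kernel is a lattice of translations in $(x,y)$
\cite{Sc}. Consider
$$\alpha_\tau=\re(e^{i\psi(t)}\omega),\qquad\psi(t)=\tau t+\psi_0.$$
An isometry of the first kind preserves $\alpha_\tau$ when $e^{i\tau c}=\pm1$, and one of the second
kind does so when $e^{i(\tau c+2\psi_0)}=\mp i$. Invariance under $\Gamma$ amounts to one condition
of the first kind with $c\neq0$, or to two of the second kind with different values of $c$. These can
be met for arbitrarily large $\tau$.

Write $e^t\cos\psi+ie^{-t}\sin\psi=\rho e^{iz}$ with $\rho>0$ and $|z-\psi|<\pi/2$. Then
$\alpha_\tau=\rho\alpha_0$ and $\rho^2\,dz/dt=\tau-\sin2\psi$. So for $\tau>1$ the form $\alpha_\tau$
defines a universally tight contact structure on $M$. It is hypertight, since its Reeb orbits in
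$\Sol$ are straight lines. The set $\{|t|\leq H\}$ is a slab whose width differs from $2\tau H$ by
less than $\pi$. On this set, the identity is a uniform map between the Euclidean metric and the
metric of $\Sol$.

Let $\phi$ be a coarse isomorphism from $\ker\alpha_\tau$ to $\ker\alpha_{\tau'}$. By Theorem
\ref{qi}(C), there is a constant $C$ such that $\phi(\{|t|\leq H\})$ divides $\{|t|\leq H+C\}$ for
every $H$. Proposition \ref{nonsqueezing} gives
$$2\tau H-\pi\leq2\tau'(H+C)+3\pi.$$
Letting $H\to\infty$ we get $\tau\leq\tau'$, and by symmetry $\tau=\tau'$. This completes the proof
that (1) implies (2).

\s
Clearly (2) implies (3). The last implication needs one lemma.

\begin{lemma}\label{nil}
The universally tight contact structures on all principal circle bundles over $T^2$ fall into
finitely many commensurability classes.
\end{lemma}

\begin{proof}
Every tight structure on $T^3$ is isomorphic to $\ker\alpha_0$ on $T^2\times\R/2\pi k\Z$ for some
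$k\geq1$ \cite{Ka,Gi2}, and all of these cover the one with $k=1$.

On a bundle with Euler number $e\neq0$, every universally tight structure is isotopic to an
$S^1$-invariant one whose dividing set on the base consists of $2k$ parallel essential curves,
$k\geq0$ \cite{Gi3}. It is determined up to isomorphism by $(e,k)$ \cite{Lu}. Take a cover of the
base which has degree $p$ across the curves and degree $q$ along them. The pull-back has invariants
$(pqe,pk)$. Hence the structures with invariants $(e,k)$ and $(e',k')$ are commensurable whenever
$ee'>0$ and $k,k'$ are both zero or both positive.
\end{proof}

\begin{proof}[Completion of proof of Theorem \ref{main}]
Suppose that (1) fails. If $M$ contains no incompressible torus, it carries finitely many isotopy
classes of tight structures \cite{CGH}. Otherwise $\pi_1(M)$ is infinite and virtually nilpotent, so
$M$ is flat or Nil and is finitely covered by a principal circle bundle over $T^2$. Then Lemma
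\ref{nil} applies. In both cases (3) fails.
\end{proof}

\n
{\it Remark.} Coarse isomorphism is strictly weaker than commensurability. The left-invariant contact
form $e^tdx+e^{-t}dy$ descends to the quotient of $\Sol$ by any lattice in $\Sol$. The resulting
contact manifolds are all coarsely isomorphic, although the underlying manifolds fall into infinitely
many commensurability classes.

\subsection{Proof of Theorem \ref{virtual}}

If $\pi_1(M)$ is virtually nilpotent, every finite cover of $M$ is finitely covered by $S^3$ or by a
principal circle bundle over $T^2$. There are then finitely many classes, by the uniqueness of the
tight structure on $S^3$ \cite{El1} and Lemma \ref{nil}. If $\pi_1(M)$ is not virtually nilpotent and
$M$ is not hyperbolic, then some finite cover satisfies condition (1) of Theorem \ref{main}.

It remains to treat $M=\HH^3/\Gamma$. By Agol \cite{Ag}, a finite-index subgroup of $\Gamma$ maps
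onto a nonabelian free group. The kernel is a nontrivial normal subgroup, so it contains elements
$h_1,h_2$ which generate a nonelementary group. Finite-index subgroups of the free group give finite
covers $M_k$ with $h_1,h_2\in\pi_1(M_k)$ and $b_1(M_k)\to\infty$.

The vertices of the dual Thurston norm ball span $H^2(M_k;\R)$. Each of them is the Euler class of a
taut foliation, by a theorem of Gabai \cite{Ga,GY}. It is therefore also the Euler class of a
universally tight contact structure, obtained by approximating the foliation \cite{ET,Bo,KR}. For
each of these structures, let $\eta\neq0$ be the lift to $\HH^3$ of the harmonic form representing
its Euler class. The forms $\eta$ span an infinite-dimensional space, so there are infinitely many of
them. All are invariant under $h_1$ and $h_2$. We show that one commensurability class accounts for
only finitely many.

Fix a structure in the class, with form $\eta_0$. By Mostow rigidity, the form of any other structure
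in the class is $\pm f^*\eta_0$ for some $f\in PSL_2(\C)$. The stabilizer $G$ of $\eta_0$ is a proper
closed subgroup of $PSL_2(\C)$ containing a cocompact lattice. By the Borel density theorem its Lie
algebra is an ideal, so $G$ is itself a cocompact lattice. Multiplying $f$ on the left by an element
of $G$ does not change $f^*\eta_0$, so we may assume that $f$ lies in a fixed compact set. The
elements $fh_1f^{-1}$ and $fh_2f^{-1}$ then lie in a fixed finite subset of $G$. They determine $f$,
because a nonelementary group has trivial centralizer. So there are finitely many possibilities for
$\pm f^*\eta_0$. \qed

\end{document}
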